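\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem}
\newtheorem*{defa}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\rk}{\textup{rk}}
\newcommand{\ct}{\textup{ct}}
\newcommand{\s}{\lfloor s \rfloor}
\newcommand{\up}{\nearrow}

\title{Faster Fourier Transforms for the Rook Monoid\\ and the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give two algorithms for the Fourier transform on the rook monoid $R_n$. The first uses only classical tools and takes $O(|R_n|\log^{3/2}|R_n|)$ operations. The second also uses a recent bound for Kronecker powers and takes $O(|R_n|\log^{9/8+\epsilon}|R_n|)$ operations, for any $\epsilon>0$. The corresponding bounds hold for the symmetric group. In both cases the best previous exponent of the logarithm was $2$.
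\end{abstract}

\section{Introduction}

A partial permutation of $\{1,\ldots,n\}$ is a bijection from one of its subsets to another. Under composition, the partial permutations form the rook monoid $R_n$, whose group of units is the symmetric group $S_n$. The name refers to a picture that we use throughout. To draw $\sigma\in R_n$, take an $n\times n$ board and, for each $i$ in the domain of $\sigma$, put a rook in column $i$ and row $\sigma(i)$. No two of these rooks attack each other.

Malandro and Rockmore \cite{MR} defined the Fourier transform on $R_n$, with a view to the spectral analysis of partially ranked data, and gave the first fast Fourier transforms (FFTs) for it. The algebra $\C R_n$ has two natural bases. Their algorithms take $O(|R_n|\log^2|R_n|)$ operations from the groupoid basis and $O(|R_n|^{1+\epsilon})$ operations from the semigroup basis. Malandro \cite{Mal1} lowered the second bound to $O(|R_n|\log^3|R_n|)$, and Bj\"orklund, Husfeldt, Kaski, Koivisto, Nederlof and Parviainen \cite{Lattices} lowered it to $O(|R_n|\log^2|R_n|)$. Malandro \cite{Mal2} then obtained the same bound for the inverse transform.

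The exponent $2$ in these results comes from the symmetric group. Clausen's FFT on $S_n$ \cite{Clausen} takes $O(n^3\,n!)$ operations, and in 1998 Maslen \cite{Maslen} reduced this to $\frac34n(n-1)\,n!$. As far as we know, $O(n^2)$ operations per element has remained the best bound for both $S_n$ and $R_n$.

In this paper we reduce $O(n^2)$, first to $O(n^{3/2}\log n)$ and then to $O(n^{9/8+\epsilon})$. The results hold for $S_n$ in Young's seminormal or orthogonal form, for $R_n$ from either natural basis, and for the inverse transforms. The second bound relies on one result from a recent preprint \cite{Tomar}, which we quote as Theorem \ref{KronThm}. The first bound is independent of it.

Both algorithms sweep across the board one cell at a time, as in Fomin's growth diagrams for the Robinson--Schensted correspondence \cite{Fomin}, but with a linear map in place of each local bijection. Apart from rescaling, the whole sweep consists of exactly $n\cdot n!$ Cauchy matrices of order $O(\sqrt n)$. Applying each of them by a fast convolution gives the first algorithm. For the second, we cut the board into tiles of side about $n^{1/4}$ and reorder the work inside each tile, so that most of it can be done in many tiles at once as a tensor product.

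Several ingredients have close relatives in earlier work. Maslen's algorithm already sums over one partition at a time. A unitary form of our factorization, with the cells taken line by line, underlies the quantum circuits of Kawano and Sekigawa \cite{KS}; Bruinsma, Grinko and Ozols \cite{BGO} derive it from Mackey theory. We prove the form that we need directly, and we do not claim the factorization itself as new. Iglesias and Natale \cite{IN} used Robinson--Schensted insertion to index the intermediate bases of an FFT on the Johnson graph. From OpenAI's work on the cyclic Fourier transform \cite{OpenAI} we take the idea of writing small structured matrices as short products of layers without extra coordinates, and then synchronizing those layers across a tensor product. Our contributions are the use of the gate count and the Cauchy structure to lower the arithmetic cost, and the tile schedule of Section \ref{FFT2}.

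We proceed as follows. Section \ref{Prelim} collects background on $R_n$, on Young's representations, and on Cauchy matrices. Section \ref{Considerations} fixes the model of computation, states the main results, and reduces them to statements about $S_n$. Section \ref{Decomp} factors the Fourier transform on $S_n$.

Section \ref{FFT1} contains the first algorithm. Section \ref{Layers} develops the linear algebra for the second, which is given in Section \ref{FFT2}.

\section{Preliminaries}
\label{Prelim}

\subsection{Matrix representations of $S_n$}
\label{SnReps}

We regard a partition as the set of boxes in its Young diagram. We write $\mu\up\lambda$ if $\lambda$ is obtained from $\mu$ by adding one box, and we then write $\ct(\lambda/\mu)$ for the content of that box, that is, its column index minus its row index.

A partition $\alpha$ with $k$ removable boxes has $k+1$ addable boxes. The contents of these $2k+1$ boxes are distinct integers in $[-\alpha_1',\alpha_1]$, where $\alpha_1$ and $\alpha_1'$ are the lengths of the first row and column. Since $|\alpha|\geq k(k+1)/2$, a partition of size at most $n$ has at most
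\[
m=\lfloor\sqrt{2n}\rfloor+1
\]
addable boxes.

A standard tableau of shape $\lambda\vdash n$ is a chain $T=(\emptyset=T_0\up\cdots\up T_n=\lambda)$. The $d_\lambda$ standard tableaux of shape $\lambda$ index the rows and columns of an irreducible representation $\rho^\lambda$ of $S_n$, which is given on the transpositions $t_j=(j-1,j)$ as follows.

\begin{defa}[Young's seminormal form]
Suppose $\mu\up\alpha\up\lambda$ and $\mu\up\beta\up\lambda$. Put $\Delta=\ct(\lambda/\alpha)-\ct(\alpha/\mu)$ and
\[
w(\mu,\alpha,\beta,\lambda)=
\begin{cases}
1/\Delta & \textup{if }\alpha=\beta,\\
1+1/\Delta & \textup{if }\alpha\neq\beta.
\end{cases}
\]
The $P,T$ entry of the matrix of $t_j$ is $w(T_{j-2},T_{j-1},P_{j-1},T_j)$ if $P_i=T_i$ for all $i\neq j-1$, and is $0$ otherwise.
\end{defa}

Young's orthogonal form has $\sqrt{1-1/\Delta^2}$ in place of $1+1/\Delta$. See \cite{Halverson} and \cite{JK}. If $\alpha\neq\beta$ then $|\Delta|\geq2$, so $w\neq0$ in both forms. We use nothing else about this case, and so either form may be used throughout.

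Both forms are adapted to the chain $S_n>S_{n-1}>\cdots>S_1$. That is, for $\sigma\in S_{n-1}$,
\begin{equation}
\label{Adapted}
\rho^\lambda(\sigma)_{T,Q}=
\begin{cases}
\rho^{Q_{n-1}}(\sigma)_{T',Q'} & \textup{if }T_{n-1}=Q_{n-1},\\
0&\textup{otherwise,}
\end{cases}
\end{equation}
where $T'$ and $Q'$ are $T$ and $Q$ with their last terms deleted.

The Fourier transform on $S_n$ sends a function $f$ to the matrices $\hat f(\rho^\lambda)=\sum_\sigma f(\sigma)\rho^\lambda(\sigma)$. We denote its matrix by $F_n$. The entry of $F_n$ in row $(P,Q)$ and column $\sigma$ is $\rho^\lambda(\sigma)_{P,Q}$, where $\lambda$ is the common shape of $P$ and $Q$.

\subsection{The Fourier transform on $\C R_n$}
\label{RnFacts}

Let $(i,j)$ denote the cell in column $i$ and row $j$ of the board. We identify $s\in R_n$ with its set of rooks $\{(i,s(i))\}$, and we write $\rk(s)$ for the number of rooks. Counting by rank gives
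\begin{equation}
\label{SizeRn}
|R_n|=\sum_{k=0}^n\binom nk^2k!.
\end{equation}

\begin{defa}[natural bases]
The {\em semigroup basis} of $\C R_n$ is $\{s\}_{s\in R_n}$. The {\em groupoid basis} $\{\s\}_{s\in R_n}$ is determined by $s=\sum_{t\subseteq s}\lfloor t\rfloor$.
\end{defa}

Thus $\sum_sf(s)s=\sum_sg(s)\s$ exactly when
\begin{equation}
\label{Zeta}
g(s)=\sum_{x\in R_n:\,x\supseteq s}f(x)\qquad\textup{for all }s\in R_n.
\end{equation}

For a $k$-subset $A$ of $\{1,\ldots,n\}$, let $p_A$ be the increasing bijection from $\{1,\ldots,k\}$ to $A$. Every element of rank $k$ is uniquely of the form $p_A\sigma p_B^{-1}$ with $\sigma\in S_k$. For $\lambda\vdash k$, put
\[
\bar\rho^\lambda(\lfloor p_A\sigma p_B^{-1}\rfloor)=E_{A,B}\otimes\rho^\lambda(\sigma),
\]
where $E_{A,B}$ is a matrix unit indexed by $k$-subsets, and put $\bar\rho^\lambda(\s)=0$ if $\rk(s)\neq k$. Then $\Y=\{\bar\rho^\lambda:0\leq|\lambda|\leq n\}$ is a complete set of inequivalent, irreducible representations of $\C R_n$. This follows from Steinberg's decomposition \cite{Steinberg}; see \cite{MR}.

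The Fourier transform of $f\in\C R_n$ is the family of matrices $\bar\rho^\lambda(f)$. If $f=\sum_sg(s)\s$, then the $A,B$ block of $\bar\rho^\lambda(f)$ is
\begin{equation}
\label{Block}
\sum_{\sigma\in S_k}g(p_A\sigma p_B^{-1})\rho^\lambda(\sigma).
\end{equation}

\subsection{Cauchy matrices}
\label{Cauchy}

\begin{defa}[Cauchy matrix]
A {\em Cauchy matrix} is a matrix, not necessarily square, with entries $a_ib_j/(x_i-y_j)$, where the $a_i$ and $b_j$ are nonzero and the {\em nodes} $x_i,y_j$ are all distinct.
\end{defa}

Submatrices of Cauchy matrices are Cauchy. We need two further classical facts.

\begin{lem}
\label{PivotLem}
Let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a Cauchy matrix in which $D$ is square \textup{(}the other blocks may be empty\textup{)}. Then $D$ is invertible, and $D^{-1}C$, $BD^{-1}$ and $A-BD^{-1}C$ are Cauchy.
\end{lem}

\begin{proof}
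Consider the equations $v_i=\sum_jz_j/(x_i-y_j)$. Solve the first for $z_1$ and substitute into the others. This expresses $(z_1,v_2,v_3,\ldots)$ in terms of $(v_1,z_2,z_3,\ldots)$. The new matrix is the Cauchy matrix in which $x_1$ and $y_1$ have changed places and
\[
a_1=y_1-x_1,\quad b_1=x_1-y_1,\quad a_i=\frac{x_i-x_1}{x_i-y_1},\quad b_j=\frac{y_1-y_j}{x_1-y_j}\quad(i,j>1).
\]
By rescaling and reordering, such an exchange at any entry of a Cauchy matrix gives another Cauchy matrix. Every entry stays nonzero, so we may exchange at each diagonal position of $D$ in turn. This shows that $D$ is invertible and that
\[
\begin{pmatrix}A-BD^{-1}C&BD^{-1}\\-D^{-1}C&D^{-1}\end{pmatrix}
\]
is Cauchy.
\end{proof}

\begin{lem}
\label{SparseLem}
Let $e\geq2$. A Cauchy matrix with at most $e$ rows and $e$ columns is a product of $O(\log^2e)$ matrices, each of which has $O(e)$ rows and columns and $O(1)$ nonzero entries in every row and column.
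\end{lem}

\begin{proof}
This is the standard fast algorithm for Cauchy matrices (see \cite{Gerasoulis} and \cite[Chapters 9 and 10]{vzGG}) with the nodes held fixed. Write $\sum_jz_j/(x-y_j)=p(x)/\prod_j(x-y_j)$. Compute $p$ by adding the fractions in pairs up a balanced binary tree. Evaluate $p$ at the $x_i$ by taking remainders down another such tree, and rescale. A remainder modulo a fixed polynomial takes two multiplications by fixed polynomials and a subtraction. Each of the $O(\log e)$ levels therefore consists of a bounded number of rounds of copying, adding, and multiplying by fixed polynomials, on arrays of total length $O(e)$. A multiplication by a fixed polynomial consists of two radix-$2$ FFTs and a diagonal matrix, so each round is a product of $O(\log e)$ matrices of the required kind.
\end{proof}

\begin{defa}[corner matrix]
The {\em corner matrix} $K_\alpha$ of a partition $\alpha$ has a row for each $\lambda$ with $\alpha\up\lambda$. It has one column of $1$'s and, for each $\mu$ with $\mu\up\alpha$, a column with entries $1/(\ct(\lambda/\alpha)-\ct(\alpha/\mu))$.
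\end{defa}

For example, $\alpha=(2,1)$ has addable boxes of contents $2,0,-2$ and removable boxes of contents $1,-1$, so
\[
K_{(2,1)}=\begin{pmatrix}1&1&1/3\\1&-1&1\\1&-1/3&-1\end{pmatrix}.
\]
Every $K_\alpha$ is a square Cauchy matrix. Indeed, with $\xi=1/(x-\frac12)$ and $\eta=1/(y-\frac12)$, we have
\[
\frac1{x-y}=\frac{\xi\cdot(-\eta)}{\xi-\eta}\qquad\textup{and}\qquad1=\frac{\xi\cdot1}{\xi-0}.
\]

\section{FFT algorithm considerations}
\label{Considerations}

\subsection{Computational complexity}
\label{Complexity}

We count operations as in \cite{MR}. One operation forms $au+v$, where $a$ is a precomputed complex constant and each of $u,v$ is an input, an earlier result, or $0$. Arithmetic is exact, and moving data is not counted.

\begin{defa}[complexity]
$\T(S_n)$ is the least number of operations needed to apply $F_n$ to an arbitrary vector. $\T^s_\Y(R_n)$ and $\T^{\s}_\Y(R_n)$ are the least numbers of operations needed to compute the Fourier transform of an arbitrary element of $\C R_n$, given in the semigroup basis and in the groupoid basis respectively.
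\end{defa}

Our main results are the following.

\begin{thm}
\label{Main1}
$\T(S_n)=O(n^{3/2}\log n\cdot|S_n|)$, and both $\T^s_\Y(R_n)$ and $\T^{\s}_\Y(R_n)$ are $O(n^{3/2}\log n\cdot|R_n|)$. The same bounds hold for the inverse transforms.
\end{thm}

\begin{thm}
\label{Main2}
Let $\epsilon>0$. Then $\T(S_n)=O(n^{9/8+\epsilon}|S_n|)$, and both $\T^s_\Y(R_n)$ and $\T^{\s}_\Y(R_n)$ are $O(n^{9/8+\epsilon}|R_n|)$. The same bounds hold for the inverse transforms.
\end{thm}

If $S$ is $S_n$ or $R_n$, then $n\log n=O(\log|S|)$. The two bounds are therefore $O(|S|\log^{3/2}|S|)$ and $O(|S|\log^{9/8+\epsilon}|S|)$. The proofs are completed in Sections \ref{FFT1} and \ref{Count}.

The second algorithm calls a subroutine for the Kronecker powers of
\[
Z=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]

\begin{defa}[admissible exponent]
A number $\theta\in[\frac12,1]$ is {\em admissible} if $Z^{\otimes k}$ can be applied in $O(2^kk^\theta)$ operations for $k\geq1$.
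\end{defa}

Yates's algorithm \cite{Yates} shows that $1$ is admissible. Much more is now known.

\begin{thm}[{\cite[Theorem E(a)]{Tomar}}]
\label{KronThm}
Let $A$ be a $q\times q$ matrix over a field, let $\epsilon>0$, and let $N=q^k$. Then $A^{\otimes k}$ is computed by a linear circuit with at most $C_{q,\epsilon}N(1+\log N)^{1/2+\epsilon}$ steps of the form $au+bv$, where $C_{q,\epsilon}$ depends only on $q$ and $\epsilon$.
\end{thm}

Tomar deduces this from upper bounds for abelian Fourier transforms in an earlier preprint (reference 81 of \cite{Tomar}). It is unconditional, unlike the lower bounds for Kronecker powers in the same paper. A step $au+bv$ takes two operations, so every $\theta\in(\frac12,1]$ is admissible.

\bigskip\noindent{\bf Remark (deferred scalars)}: A {\em monomial} matrix is the product of a permutation matrix and an invertible diagonal matrix. We may store, in place of each coordinate of a vector, a fixed nonzero multiple of it. Applying a monomial matrix then changes only the precomputed multipliers and the order of the coordinates. Monomial matrices are therefore free, provided that we pay one operation to restore a coordinate whenever it enters a non-monomial block, and one more at the end.

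\subsection{Reduction to the symmetric group}
\label{Reduction}

The reduction below is that of \cite{MR}. For the change of basis we use Yates's algorithm restricted to a family closed under taking subsets, as in the trimmed M\"obius inversion of \cite{Trimmed}. The treatment of inverses follows \cite{BC} and \cite{Mal2}.

\begin{thm}
\label{ReductionThm}
Suppose that $\varphi\geq1$ and that $\T(S_k)\leq\varphi\,k!$ for all $k\leq n$. Then
\[
\T^{\s}_\Y(R_n)\leq\varphi|R_n|\qquad\textup{and}\qquad\T^s_\Y(R_n)\leq(\varphi+n)|R_n|.
\]
Up to a constant factor, the bounds for $S_k$ and $R_n$ also hold for the inverse transforms.
\end{thm}

\begin{proof}
By (\ref{Block}), the transform from the groupoid basis consists of $\binom nk^2$ transforms on $S_k$ for each $k$. The first bound follows from (\ref{SizeRn}).

For the second we must compute (\ref{Zeta}). Start with the array $f$ and take the cells $c$ of the board in any order. For each $x\in R_n$ containing $c$, add the entry at $x$ to the entry at $x\setminus\{c\}$. By induction, once a set $H$ of cells has been treated, the entry at $s$ is the sum of $f(x)$ over all $x\in R_n$ with $x\supseteq s$ and $x\setminus s\subseteq H$. The final array is therefore $g$. The number of additions is $\sum_x\rk(x)\leq n|R_n|$.

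These additions can be undone in reverse order, so it remains to invert $F_k$. The Fourier inversion formula reads
\[
f(\sigma)=\frac1{k!}\sum_{\lambda\vdash k}d_\lambda\sum_{P,Q}\hat f(\rho^\lambda)_{P,Q}\,\rho^\lambda(\sigma^{-1})_{Q,P}.
\]
Hence $F_k^{-1}$ is the transpose of $F_k$ multiplied on each side by a monomial matrix. By the transposition principle \cite[Chapter 13]{BCS}, if a matrix of order $N$ can be applied in $t$ operations, then its transpose can be applied in $O(t+N)$ operations.
\end{proof}

\section{Decomposition of $F_n$ into corner matrices}
\label{Decomp}

\subsection{Growths}

Place the board in the plane so that the cell $(i,j)$ is the unit square whose northeast corner is the vertex $(i,j)$. When the vertices are labeled by partitions, we name the labels at the four corners of a cell according to the pattern
\[
\begin{matrix}\alpha&\lambda\\ \mu&\beta\end{matrix}
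\]
so that $\mu$ is at the southwest corner and $\lambda$ is at the northeast corner.

\begin{defa}[growth]
A {\em growth} of $\sigma\in S_n$ is a labeling of the vertices $(i,j)$, $0\leq i,j\leq n$, by partitions $\Lambda(i,j)$ that weakly increase with $i$ and with $j$ and satisfy
\[
|\Lambda(i,j)|=\#\{a\leq i:\sigma(a)\leq j\}.
\]
The {\em weight} of a cell is $w(\mu,\alpha,\beta,\lambda)$ if $|\lambda|=|\mu|+2$, and is $1$ otherwise. The weight of a growth is the product of the weights of its cells.
\end{defa}

Neighboring labels differ by at most one box, so the weights are defined. The labels along the east border form a standard tableau, and so do those along the north border.

\begin{thm}
\label{GrowthThm}
$\rho^\lambda(\sigma)_{P,Q}$ is the total weight of the growths of $\sigma$ with $\Lambda(n,j)=P_j$ and $\Lambda(i,n)=Q_i$ for all $i,j$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $k=\sigma(n)$ and write $\sigma=t_{k+1}\cdots t_n\sigma'$ with $\sigma'\in S_{n-1}$. The rooks of $\sigma'$ are obtained from those of $\sigma$ by deleting column $n$ and row $k$. We have
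\begin{equation}
\label{Step}
\rho^\lambda(\sigma)_{P,Q}=\sum_T\rho^\lambda(t_{k+1}\cdots t_n)_{P,T}\;\rho^\lambda(\sigma')_{T,Q}.
\end{equation}

In a growth of $\sigma$ we have $\Lambda(i,k-1)=\Lambda(i,k)$ for $i<n$, and the cells $(i,k)$ with $i<n$ have weight $1$. Collapsing row $k$ thus turns the first $n-1$ columns into a growth of $\sigma'$ of the same weight. Let $T_0,\ldots,T_{n-1}$ be its east border, and put $T_n=\lambda$. By induction and (\ref{Adapted}), the labelings of the first $n-1$ columns that give a particular $T$ have total weight $\rho^\lambda(\sigma')_{T,Q}$.

Such a labeling is compatible with the east border $P$ exactly when $T_j=P_j$ for $j<k$ and $T_{j-1}\subset P_j$ for $j\geq k$. In that case the last column has weight
\[
\prod_{j=k+1}^nw(T_{j-2},T_{j-1},P_{j-1},P_j).
\]
Now $t_j$ changes only term $j-1$ of a tableau. When $t_n,t_{n-1},\ldots,t_{k+1}$ are applied in turn, the only possible route from $T$ to $P$ is through
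\[
(T_0,\ldots,T_{j-1},P_j,\ldots,P_n),\qquad j=n,n-1,\ldots,k.
\]
This route exists under the same conditions on $T$, and it contributes the same product. The total weight of the growths is therefore the right side of (\ref{Step}).
\end{proof}

\subsection{States and gates}
\label{States}

We evaluate the sum in Theorem \ref{GrowthThm} one cell at a time. A {\em region} is a set $\Gamma$ of cells closed under moving south and west. Its {\em frontier} is the lattice path from $(0,n)$ to $(n,0)$ that separates $\Gamma$ from the other cells. The frontier has one east step in each column and one south step in each row.

\begin{defa}[state]
A {\em state} on $\Gamma$ consists of a set $\tau$ of non-attacking rooks outside $\Gamma$ and a labeling of the vertices of the frontier by partitions, subject to the following rules.
\begin{itemize}
\item Both ends of the frontier have label $\emptyset$.
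\item An east step keeps the label if its column contains a rook of $\tau$, and adds one box otherwise.
\item A south step keeps the label if its row contains a rook of $\tau$, and removes one box otherwise.
\end{itemize}
\end{defa}

The frontier of the empty region begins with $n$ south steps, none of which can remove a box. The states on the empty region are therefore the permutations. The states on the whole board are the pairs $(P,Q)$ of standard tableaux of size $n$ and equal shape, read from the east and north borders.

Suppose that $c\notin\Gamma$ and that $\Gamma\cup\{c\}$ is a region. The frontier of $\Gamma$ passes through the corners $\alpha,\mu,\beta$ of $c$, and the frontier of $\Gamma\cup\{c\}$ passes through $\alpha,\lambda,\beta$. The {\em context} of a state on either region consists of $\tau\setminus\{c\}$ and the labels of the vertices common to both frontiers. There are three types of context.
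\begin{itemize}
\item Type 1: The row or the column of $c$ contains a rook of $\tau\setminus\{c\}$. Then $c\notin\tau$. A rook in the row forces $\mu=\alpha$ and $\lambda=\beta$, and a rook in the column forces $\mu=\beta$ and $\lambda=\alpha$.
\item Type 2: There is no such rook, and $\alpha\neq\beta$. Then $c\notin\tau$, $\mu=\alpha\cap\beta$ and $\lambda=\alpha\cup\beta$.
\item Type 3: There is no such rook, and $\alpha=\beta$. On $\Gamma$, either $c\in\tau$ and $\mu=\alpha$, or $c\notin\tau$ and $\mu$ is any partition with $\mu\up\alpha$. On $\Gamma\cup\{c\}$, $\lambda$ is any partition with $\alpha\up\lambda$.
\end{itemize}
In each case a context occurs on one region if and only if it occurs on the other. (For Type 2, the condition on both regions is $|\alpha\setminus\beta|=|\beta\setminus\alpha|=1$.) A context of Type 1 or 2 belongs to exactly one state on each region.

\begin{defa}[gate]
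A context of Type 3 is a {\em gate} at $c$, of {\em shape} $\alpha$. The states with this context on $\Gamma$ are its {\em inputs}, and those on $\Gamma\cup\{c\}$ are its {\em outputs}.
\end{defa}

Let $L_{\Gamma,c}$ be the matrix with columns indexed by the states on $\Gamma$ and rows indexed by the states on $\Gamma\cup\{c\}$, whose entry is the weight of the cell $c$ if the two states have the same context, and is $0$ otherwise. It is block diagonal. It has a nonzero $1\times1$ block for each context of Type 1 or 2, and a block $K_\alpha$, of order at most $m$, for each gate of shape $\alpha$.

\begin{thm}[Factorization of $F_n$]
\label{FactorThm}
Let $c_1,\ldots,c_{n^2}$ be any ordering of the cells for which every $\Gamma_t=\{c_1,\ldots,c_t\}$ is a region. Then
\[
F_n=L_{\Gamma_{n^2-1},c_{n^2}}\cdots L_{\Gamma_1,c_2}L_{\Gamma_0,c_1}.
\]
\end{thm}

\begin{proof}
The entry of the product in row $(P,Q)$ and column $\sigma$ is a sum over sequences of states that lead from $\sigma$ to $(P,Q)$, with consecutive states sharing a context. In such a sequence the state on $\Gamma_t$ has rook set $\sigma\setminus\Gamma_t$. A vertex keeps its label for as long as it is on the frontier, so the sequence defines a labeling $\Lambda$ of all the vertices.

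Every edge of the board lies on some frontier, so $\Lambda$ is weakly increasing. The labels on the west border are empty, and the edge from $(i-1,j)$ to $(i,j)$ adds a box exactly when $\sigma(i)\leq j$. Hence $\Lambda$ is a growth of $\sigma$, and its weight is the term contributed by the sequence. Conversely, every growth of $\sigma$ with borders $P$ and $Q$ restricts to such a sequence. Now apply Theorem \ref{GrowthThm}.
\end{proof}

Each gate has as many inputs as outputs, so we may fix a bijection between them. Together with the contexts of Types 1 and 2, this gives a bijection from the states on $\Gamma_{t-1}$ to the states on $\Gamma_t$. We call the sequence of images of a permutation $\sigma$ its {\em trajectory}. Every state on $\Gamma_t$ lies on exactly one trajectory.

\begin{lem}
\label{CountLem}
Let $\Gamma$ be a region.
\begin{enumerate}
\item There are $n!$ states on $\Gamma$. Given $u$ cells outside $\Gamma$ in distinct rows and columns, exactly $(n-u)!$ of these states have rooks on all $u$ cells.
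\item Each matrix $L_{\Gamma,c}$ has exactly $(n-1)!$ gates.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the ordering so that $\Gamma$ is one of the $\Gamma_t$. The state on $\Gamma$ in the trajectory of $\sigma$ has rook set $\sigma\setminus\Gamma$, which proves the first part. For the second, each gate at $c$ has exactly one input with a rook on $c$, and every state with a rook on $c$ is such an input.
\end{proof}

\section{An algorithm for the FFT on $S_n$ and $R_n$}
\label{FFT1}

The first algorithm applies the factors in Theorem \ref{FactorThm} in order. It defers the scalars from contexts of Types 1 and 2, and it applies each gate by a convolution.

\begin{thma}[Theorem \ref{Main1}]
The Fourier transforms on $S_n$ and $R_n$, and their inverses, take $O(n^{3/2}\log n)$ operations per element.
\end{thma}

\begin{proof}
Let $n\geq2$, and put $v(\alpha)=\alpha_1+\alpha_1'+1$. Apart from its column of $1$'s, $K_\alpha$ is a submatrix of the Toeplitz matrix of order $v(\alpha)$ with zero diagonal and off-diagonal entries $1/(x-y)$, where $-\alpha_1'\leq x,y\leq\alpha_1$. Embed this matrix in a circulant whose order is a power of two less than $4v(\alpha)$, and use the classical FFT. A gate of shape $\alpha$ then costs $O(v(\alpha)\log n)$ operations, including the column of $1$'s and the deferred scalars on its inputs.

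Charge each gate at $c$ to the permutation whose trajectory contains its input with a rook on $c$. A permutation $\sigma$ is charged for $n$ gates, one for each of its rooks. Its trajectory defines a growth, so the shapes of these gates are contained in the shape $\lambda(\sigma)$ of its final state $(P,Q)$. Each pair $(P,Q)$ ends exactly one trajectory. Therefore
\[
\T(S_n)\leq n!+O\Big(n\log n\sum_{\sigma\in S_n}v(\lambda(\sigma))\Big)
=n!+O\Big(n\log n\sum_{\lambda\vdash n}d_\lambda^2\,v(\lambda)\Big).
\]

By Schensted's theorem \cite{Schensted}, $\sum_{\lambda_1\geq k}d_\lambda^2/n!$ is the proportion of permutations that have an increasing subsequence of length $k$. For $k\geq4\sqrt n$ this is at most
\[
\binom nk\frac1{k!}\leq\Big(\frac{\mathrm e^2n}{k^2}\Big)^k\leq2^{-k}.
\]
The same bound holds for $\lambda_1'$ by conjugation. Hence $\sum_\lambda d_\lambda^2v(\lambda)=O(\sqrt n\,n!)$, which gives the bound for $S_n$. The remaining statements follow from Theorem \ref{ReductionThm}.
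\end{proof}

\section{Layer considerations}
\label{Layers}

The second algorithm works with tensor products of many matrices. Enlarging every factor by even a constant ratio would enlarge the product exponentially. We therefore need factorizations that use no extra coordinates. Lemmas \ref{TensorLem} and \ref{DepthLem} adapt the method that \cite{OpenAI} applies to Fourier and Toeplitz matrices. The commutator in the proof of Lemma \ref{DepthLem} is a device familiar from \cite{BenOrCleve}.

\subsection{Layers and tensor products}

\begin{defa}[layer, depth]
A {\em layer} of order $d$ with $2a$ {\em active coordinates} is a matrix
\[
M\,(\underbrace{Z\oplus\cdots\oplus Z}_{a}\oplus I_{d-2a})\,M',
\]
where $a\geq0$ and $M,M'$ are monomial. Its {\em density} is $2a/d$. An invertible matrix has {\em depth} at most $\ell$ if it is a product of $\ell$ layers.
\end{defa}

For example, any set of updates $z_i\leftarrow z_i+a_{ij}z_j$ on disjoint pairs of coordinates is a layer. Inverses and direct sums of layers are layers, and so is the identity. Inverses and direct sums of matrices of depth at most $\ell$ therefore have depth at most $\ell$.

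\begin{lem}
\label{TensorLem}
Let $\theta$ be admissible. Let $L_1,\ldots,L_k$ be layers of densities $p_1,\ldots,p_k$, and let $N$ be the product of their orders. With deferred scalars, $L_1\otimes\cdots\otimes L_k$ can be applied in
\[
O\big(N(p_1+\cdots+p_k)^\theta\big)
\]
operations. The constant depends only on $\theta$.
\end{lem}

\begin{proof}
Tensor products of monomial matrices are monomial, and tensor products distribute over direct sums. Up to a monomial matrix on each side, $L_1\otimes\cdots\otimes L_k$ is thus a direct sum of blocks $Z^{\otimes j}$. A coordinate lies in a block $Z^{\otimes j}$ when exactly $j$ of its $k$ components are active, so the mean of $j$ over all coordinates is $p_1+\cdots+p_k$. A block with $j=0$ costs nothing. A block with $j\geq1$ costs $O(j^\theta)$ operations per coordinate, including the deferred scalars. The lemma follows from the concavity of $j\mapsto j^\theta$.
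\end{proof}

\subsection{The depth of a Cauchy matrix}

\begin{lem}
\label{DepthLem}
Let $N\geq2$.
\begin{enumerate}
\item If $M$ is a Cauchy matrix and $(x,y)$ has $N$ coordinates in all, then the map $(x,y)\mapsto(x,y+Mx)$ has depth $O(\log^8N)$.
\item A square Cauchy matrix of order at most $N$ has depth $O(\log^9N)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part we may assume that $N$ is large, since for bounded $N$ we can use one layer for each entry of $M$. Let $e=\lfloor N/\log^3N\rfloor$. Cut $M$ into $O(\log^6N)$ blocks with at most $e$ rows and columns, and treat the blocks one after another.

Write a block as a product $M_k\cdots M_1$ as in Lemma \ref{SparseLem}, with $2\leq k=O(\log^2N)$. Let $z_0$ be the part of $x$ that it reads, and let $z_k$ be the part of $y$ that it changes. The intermediate dimensions in the product add up to $O(e\log^2e)$, which is at most $N-2e$. Among the remaining coordinates we can therefore choose disjoint groups $z_1,\ldots,z_{k-1}$ of these dimensions. Their contents are arbitrary. Let $U_i$ be the update $z_i\leftarrow z_i+M_iz_{i-1}$, and put
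\[
V=(U_{k-1}\cdots U_2)^{-1}\,U_k\,(U_{k-1}\cdots U_2).
\]
The map $V$ adds $\sum_{i=1}^{k-1}M_k\cdots M_{i+1}z_i$ to $z_k$ and changes nothing else. Hence $U_1^{-1}VU_1V^{-1}$ adds $M_k\cdots M_1z_0$ to $z_k$ and changes nothing else. The nonzero entries of $M_i$ form a bipartite graph of bounded degree, which is a union of a bounded number of matchings. So each $U_i$ has depth $O(1)$, and the block takes $O(\log^2N)$ layers. This proves the first part.

For the second part, split the matrix into blocks as evenly as possible:
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}=
\begin{pmatrix}I&BD^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}A-BD^{-1}C&0\\0&D\end{pmatrix}
\begin{pmatrix}I&0\\D^{-1}C&I\end{pmatrix}.
\]
By Lemma \ref{PivotLem}, the first part applies to the outer factors, and the middle factor is a direct sum of two Cauchy matrices of order at most $\lceil N/2\rceil$. Recursion reaches matrices of order $1$ after $O(\log N)$ levels.
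\end{proof}

The next lemma says that if a few inputs of a Cauchy matrix arrive late, and a few outputs are needed early, then only a small matrix has to be applied in between. It is similar in form to the cosine-sine decomposition of a unitary matrix.

\begin{lem}
\label{CoreLem}
Let $K$ be a Cauchy matrix of order $N$, and let $0\leq e\leq N$. Then
\[
K=(I_e\oplus K^{\textup{post}})\,(K^{\textup{core}}\oplus I)\,(I_e\oplus K^{\textup{pre}}),
\]
where $K^{\textup{core}}$ has order $\min(3e,N)$, and each of $K^{\textup{pre}}$, $K^{\textup{core}}$ and $K^{\textup{post}}$ has depth $O(\log^9(2N))$.
\end{lem}

\begin{proof}
If $e=0$, take $K^{\textup{post}}=K$. If $3e\geq N$, take $K^{\textup{core}}=K$. In these cases the other factors are identities.

Now let $0<3e<N$. Split the coordinates into groups $z_1,z_2,z_3$ of size $e$ and a remaining group $z_4$. Write $K=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with $A$ of order $e$, and put $H=D^{-1}C$ and $S=A-BH$. Let $B_2,B_3,B_4$ be the column blocks of $B$, and let $H_2,H_3,H_4$ be the row blocks of $H$. By Lemma \ref{PivotLem}, the matrices $H$, $S$ and $B_3^{-1}B_4$ are Cauchy. In particular $H_2$ is invertible, and hence so is
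\[
W=\begin{pmatrix}H_2&0&0\\H_3&I&-B_3^{-1}B_4\\H_4&0&I\end{pmatrix}.
\]
We have $BW=(A-S,\;B_3,\;0)$, and $W^{-1}H$ has row blocks $I,0,0$. Therefore
\[
(I_e\oplus DW)^{-1}K(I_e\oplus W)=\begin{pmatrix}A&BW\\W^{-1}H&I\end{pmatrix}
=\begin{pmatrix}A&A-S&B_3\\I&I&0\\0&0&I\end{pmatrix}\oplus I.
\]
Let $K^{\textup{core}}$ be the $3\times3$ block matrix on the right, let $K^{\textup{pre}}=W^{-1}$, and let $K^{\textup{post}}=DW$.

The matrix $W$ is carried out by the successive updates
\[
z_3\leftarrow z_3-B_3^{-1}B_4z_4,\quad z_3\leftarrow z_3+H_3z_2,\quad z_4\leftarrow z_4+H_4z_2,\quad z_2\leftarrow H_2z_2.
\]
The matrix $K^{\textup{core}}$ is carried out by
\begin{gather*}
z_2\leftarrow z_2+z_1,\quad z_1\leftarrow Sz_1,\quad z_1\leftarrow z_1+Az_2,\\
z_1\leftarrow z_1-Sz_2,\quad z_1\leftarrow z_1+B_3z_3.
\end{gather*}
The update $z_2\leftarrow z_2+z_1$ is a layer. Lemma \ref{DepthLem} applies to all the other updates and to $D$.
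\end{proof}

\section{A faster algorithm for the FFT on $S_n$ and $R_n$}
\label{FFT2}

Throughout this section we assume $n\geq81$, and we put
\[
h=\lfloor n^{1/4}/3\rfloor,\qquad q=\lceil n/h\rceil,\qquad r_0=\lceil3\log_2n\rceil.
\]
We first describe the algorithm and count its operations. The two facts about tiles on which the count depends are proved in Sections \ref{LoadProof} and \ref{ScheduleProof}.

\subsection{Tiles and bands}
\label{Tiles}

Divide the columns into $q$ consecutive intervals of length at most $h$, and do the same for the rows. This cuts the board into a $q\times q$ array of rectangular {\em tiles}. A {\em band} is an antidiagonal of this array, that is, the set of tiles whose two indices have a given sum. There are $2q-1$ bands, each with at most $q$ tiles. Different tiles of a band use different rows and different columns.

We apply Theorem \ref{FactorThm}, adding the bands from southwest to northeast and the tiles of a band one after another. Within a tile we add the cells $(i,j)$ in order of increasing $i+j$, breaking ties in any fixed way.

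Fix a band. Let $\Gamma^-$ and $\Gamma^+$ be the regions just before and just after it is added. The frontier of $\Gamma^-$ follows the west and south sides of each tile of the band, and the frontier of $\Gamma^+$ follows the north and east sides. Elsewhere the two frontiers coincide.

\begin{defa}[frame, local state]
Consider a state on a region between $\Gamma^-$ and $\Gamma^+$. Its {\em frame} consists of its rooks outside $\Gamma^+$ and the labels of the vertices common to the frontiers of $\Gamma^-$ and $\Gamma^+$. Its {\em local state} in a tile $b$ of the band consists of its rooks in $b$ and its labels from the northwest corner of $b$ to the southeast corner of $b$, inclusive.
\end{defa}

Fix a frame $\omega$ that occurs. It determines the labels at the northwest and southeast corners of every tile in the band. Since the tiles share no rows or columns, each of the remaining rules for a state involves only one tile. The states with frame $\omega$ are thus obtained by choosing a local state in each tile independently.

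For $c\in b$, the matrix $L_{\Gamma,c}$ preserves the frame and changes only the local state in $b$, with coefficients that do not depend on the other tiles. Its action on the local states in $b$ is again block diagonal, with a nonzero scalar for each context of Type 1 or 2 and a corner matrix for each context of Type 3. We call the latter blocks {\em local gates}. Let $F_{b,\omega}$ be the product of these actions over the cells of $b$. Let $d_{b,\omega}$ be its order, and let $g_{b,\omega}$ be the total number of its local gates. The factors of $F_n$ that belong to the band then multiply to
\begin{equation}
\label{BandMatrix}
\bigoplus_\omega\bigotimes_bF_{b,\omega}.
\end{equation}

The summand for $\omega$ has order $N_\omega=\prod_bd_{b,\omega}$, and $\sum_\omega N_\omega=n!$. We give $\omega$ the probability $N_\omega/n!$, and we write $\Pr$ and $\E$ for probability and expectation. A local gate of $F_{b,\omega}$ accounts for $N_\omega/d_{b,\omega}$ gates. By Lemma \ref{CountLem} there are $(n-1)!$ gates at each cell, and the band has at most $qh^2$ cells. Therefore
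\begin{equation}
\label{GateMean}
\E\sum_b\frac{g_{b,\omega}}{d_{b,\omega}}\leq\frac{qh^2}{n}\leq2h.
\end{equation}

\begin{defa}[load]
Let $\gamma$ and $\delta$ be the labels that $\omega$ gives to the northwest and southeast corners of $b$. Let $a$ be the number of columns meeting $b$ that contain no rook of $\omega$. The {\em load} of $b$ is
\[
r_{b,\omega}=a-|\delta\setminus\gamma|.
\]
\end{defa}

The labels of a local state form a walk from $\gamma$ to $\delta$ in which at most $a$ steps add a box. Every box of $\delta\setminus\gamma$ must be added, so $0\leq r_{b,\omega}\leq h$. The side $h$ has been chosen so that the load is usually far smaller.

\begin{lem}
\label{LoadLem}
For every tile $b$ and every integer $u\geq1$, $\Pr(r_{b,\omega}\geq u)\leq2^{-u}$.
\end{lem}

A tile of small load can be computed with a few arbitrary layers and a larger number of layers that are, on average, sparse.

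\begin{thm}[Schedule for a tile]
\label{ScheduleThm}
There are integers $J_1=O(\log^{10}n)$ and $J_2=O(h\log^{11}n)$, and a division of the positions $1,\ldots,J_1+J_2$ into $J_1$ {\em outer} and $J_2$ {\em inner} positions, all depending only on $n$, with the following property. If $r_{b,\omega}\leq r_0$, then $F_{b,\omega}$ is a product of $J_1+J_2$ layers, and the layers in the inner positions have $O(g_{b,\omega}\,h\log^9n)$ active coordinates in total.
\end{thm}

\subsection{The operation count}
\label{Count}

\begin{thm}
\label{ThetaThm}
If $\theta$ is admissible, then $\T(S_n)=O(n^{3(1+\theta)/4}\log^{10}n\cdot n!)$.
\end{thm}

\begin{proof}
We apply (\ref{BandMatrix}) for each band in turn. Call a frame {\em light} if every tile of the band has load at most $r_0$, and {\em heavy} otherwise. On the summand of a heavy frame, we apply the matrices $L_{\Gamma,c}$ directly. For a light frame, Theorem \ref{ScheduleThm} gives $F_{b,\omega}=\prod_tL_{b,\omega,t}$, where $L_{b,\omega,t}$ is a layer of some density $p_{b,\omega,t}$. Then
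\[
\bigotimes_bF_{b,\omega}=\prod_t\bigotimes_bL_{b,\omega,t},
\]
and we apply each factor on the right by Lemma \ref{TensorLem}. There are three costs.

\bigskip\noindent\underline{Heavy frames}: By Lemma \ref{LoadLem}, the heavy frames of a band have total probability at most $q2^{-r_0}\leq n^{-2}$. Each $L_{\Gamma,c}$ has at most $m$ nonzero entries in a row. Summing over all $n^2$ cells, the heavy frames of all the bands together cost $O(m\cdot n!)$ operations.

\bigskip\noindent\underline{Outer positions}: Here we use only $\sum_bp_{b,\omega,t}\leq q$. The cost for one band is
\[
O(J_1q^\theta\,n!)=O(n^{3\theta/4}\log^{10}n\cdot n!).
\]

\bigskip\noindent\underline{Inner positions}: For a light frame, concavity and Theorem \ref{ScheduleThm} give
\begin{align*}
\sum_{t\textup{ inner}}\Big(\sum_bp_{b,\omega,t}\Big)^\theta
&\leq J_2^{1-\theta}\Big(\sum_b\sum_{t\textup{ inner}}p_{b,\omega,t}\Big)^\theta\\
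&=O\bigg(J_2^{1-\theta}\Big(h\log^9n\sum_b\frac{g_{b,\omega}}{d_{b,\omega}}\Big)^\theta\bigg).
\end{align*}
Multiply by $N_\omega$ and sum over $\omega$. By concavity again and (\ref{GateMean}), the cost for one band is
\[
O\big((h\log^{11}n)^{1-\theta}(h^2\log^9n)^\theta\,n!\big)=O(h^{1+\theta}\log^{11-2\theta}n\cdot n!).
\]
Since $\theta\geq\frac12$, we have $h^{1+\theta}\leq n^{(1+\theta)/4}\leq n^{3\theta/4}$ and $11-2\theta\leq10$. So this cost is also $O(n^{3\theta/4}\log^{10}n\cdot n!)$.

\bigskip
There are $2q-1=O(n^{3/4})$ bands, and restoring the deferred scalars at the end takes $n!$ operations. Adding the costs proves the theorem.
\end{proof}

\begin{thma}[Theorem \ref{Main2}]
For any $\epsilon>0$, the Fourier transforms on $S_n$ and $R_n$, and their inverses, take $O(n^{9/8+\epsilon})$ operations per element.
\end{thma}

\begin{proof}
We may assume $\epsilon\leq\frac12$. By Theorem \ref{KronThm}, $\theta=\frac12+\epsilon$ is admissible. Theorem \ref{ThetaThm} gives
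\[
\T(S_n)=O(n^{9/8+3\epsilon/4}\log^{10}n\cdot n!)=O(n^{9/8+\epsilon}\,n!).
\]
The remaining statements follow from Theorem \ref{ReductionThm}.
\end{proof}

\subsection{Proof of Lemma \ref{LoadLem}}
\label{LoadProof}

\begin{proof}
We may assume $u\leq h$. We must count the states on $\Gamma^-$ in which $b$ has load at least $u$.

In a state on $\Gamma^-$, the labels decrease along the west side of $b$ from $\gamma$ to some partition $\kappa$, and then increase along the south side to $\delta$. Suppose that the state has $k$ rooks in $b$. Then $|\delta|-|\kappa|=a-k$, and so
\[
r_{b,\omega}=k+|\gamma\cap\delta|-|\kappa|.
\]

Suppose that $k<u\leq r_{b,\omega}$. Then $\kappa$ is properly contained in $\gamma\cap\delta$, so $\kappa$ has an addable box $x$ that lies in $\gamma\cap\delta$. This box is removed by the step in some row $j$ of $b$, and it is added back by the step in some column $i$ of $b$. Neither of these lines contains a rook. Adjoin $x$ to every label between the two steps, and put a rook on $(i,j)$. Each new label is the union of the old label with $\kappa\cup\{x\}$, and hence is a partition. The result is a state with the same frame and with $k+1$ rooks in $b$. We can undo this move if we know the new rook and the box $x$, which is one of the at most $m-1$ removable boxes of the new southwest label.

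Repeat the move until $b$ contains at least $u$ rooks. It follows that every state in which $b$ has load at least $u$ can be recovered from the following data:
\begin{itemize}
\item an ordered list of $u$ cells of $b$ in distinct rows and columns;
\item a state on $\Gamma^-$ with rooks on these cells;
\item for each cell of the list in turn, one of at most $m$ instructions: either leave its rook alone, or undo a move there using a specified removable box of the current southwest label.
\end{itemize}
By Lemma \ref{CountLem}, there are at most $h^{2u}(n-u)!\,m^u$ choices of these data. Since $u\leq n/2$, $h^2\leq\sqrt n/9$ and $m\leq2\sqrt n$, we obtain
\[
\Pr(r_{b,\omega}\geq u)\leq\frac{(h^2m)^u(n-u)!}{n!}\leq\Big(\frac{2h^2m}{n}\Big)^u\leq\Big(\frac49\Big)^u\leq2^{-u}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ScheduleThm}}
\label{ScheduleProof}

Fix $b$ and $\omega$, and write $r$, $g$ and $d$ for $r_{b,\omega}$, $g_{b,\omega}$ and $d_{b,\omega}$. In this subsection all states and gates are local.

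We view $F_{b,\omega}$ as an acyclic network. A {\em wire} is a maximal sequence of states on successive regions in which consecutive states share a context of Type 1 or 2. A wire starts at an input of $F_{b,\omega}$ or at an output of a gate. It ends at an input of a gate or at an output of $F_{b,\omega}$. Along the way, the value that it carries is multiplied by a nonzero constant. A {\em chain} is a sequence of gates in which a wire leads from each gate to the next. The {\em height} of a gate is the largest number of gates in a chain that ends with it.

\begin{lem}
\label{HeightLem}
Every gate has height at most $2hr$.
\end{lem}

\begin{proof}
A chain, with its connecting wires, extends to a sequence of states running through the whole tile, in which consecutive states share a context. Fix an antidiagonal of cells $i+j=t$ in $b$, and suppose that the chain has $k$ gates at these cells. Consider the state in the sequence just after this antidiagonal has been completed.

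Adding a cell with $i+j=t$ takes off the frontier only a vertex with coordinate sum $t-2$. The northwest, northeast and southeast corners of the $k$ cells are therefore still on the frontier. At each of these cells the labels read $\alpha,\lambda,\alpha$ with $\alpha\up\lambda$, so a box is added and at once removed. Deleting these $k$ pairs of steps leaves a walk from $\gamma$ to $\delta$ in which at most $a-k$ steps add a box. Hence $|\delta\setminus\gamma|\leq a-k$, that is, $k\leq r$. There are fewer than $2h$ antidiagonals in $b$.
\end{proof}

\begin{defa}[stage]
Let $U$ be the union of all the labels of a local state. The {\em stage} of the state is $|U|-|\gamma\cup\delta|$.
\end{defa}

\begin{lem}
\label{StageLem}
The stage lies between $0$ and $r$ and is constant along each wire. All the inputs of a gate have the same stage $u$. At most $2h$ of its outputs have stage $u$, and the others have stage $u+1$.
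\end{lem}

\begin{proof}
We have $\gamma\cup\delta\subseteq U$. At most $a$ steps add a box, so
\[
|U|\leq|\gamma|+a=|\gamma\cup\delta|+r.
\]
When a cell is added, the label $\mu$ is replaced by $\lambda$, while $\alpha$ and $\beta$ remain. Since $\mu\subseteq\alpha$, the union $U$ before the step depends only on the context, and the union after the step is $U\cup\lambda$. In Types 1 and 2 we have $\lambda=\alpha\cup\beta\subseteq U$, so the stage does not change.

At a gate, $\lambda$ is $\alpha$ with one box added. The stage stays the same if this box lies in $U\setminus\alpha$, and rises by one otherwise. At most $h$ steps of the walk remove a box, so $|\alpha|\geq|\gamma|-h$. Since $|U|\leq|\gamma|+h$, we get $|U\setminus\alpha|\leq2h$.
\end{proof}

Define the stage of a gate to be the stage of its inputs. By Lemma \ref{StageLem}, a wire never leads from a gate to a gate of lower stage. Call a wire {\em special} if it joins two gates of the same stage. There are at most $2hg$ special wires. They are the only obstacle to applying all the gates of one stage simultaneously, and Lemma \ref{CoreLem} confines their effect to small matrices.

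\begin{proof}[Proof of Theorem \ref{ScheduleThm}]
Assume $r\leq r_0$. For a gate $G$, let $e_G$ be the larger of the number of special wires that end at $G$ and the number that start at $G$. Then
\begin{equation}
\label{SpecialSum}
\sum_Ge_G\leq4hg.
\end{equation}
Order the inputs and the outputs of $G$ so that those on special wires come first, and factor its corner matrix by Lemma \ref{CoreLem} with $e=e_G$. This replaces $G$ by three pieces $G^{\textup{pre}}$, $G^{\textup{core}}$ and $G^{\textup{post}}$. The first and last pieces do not touch the first $e_G$ coordinates, so every special wire now runs from a core to a core. Since $G$ has order at most $m$, each piece has depth at most $\ell$, for some $\ell=O(\log^9n)$ that depends only on $n$.

We evaluate the network in rounds. For $u=0,1,\ldots,r_0$ in turn, do the following.
\begin{enumerate}
\item In one round, apply $G^{\textup{pre}}$ for all gates $G$ of stage $u$.
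\item For $t=1,\ldots,2hr_0$, apply in one round $G^{\textup{core}}$ for all gates $G$ of stage $u$ and height $t$.
\item In one round, apply $G^{\textup{post}}$ for all gates $G$ of stage $u$.
\end{enumerate}
By Lemmas \ref{HeightLem} and \ref{StageLem}, every piece is applied exactly once.

We check that the inputs of each piece are ready before its round. Let $G$ have stage $u$. The three pieces of $G$ are applied in the correct order. A non-special wire into $G$ starts at an input of $F_{b,\omega}$ or at a gate of stage less than $u$, so its value is ready before step 1. A special wire into $G$ is first read by $G^{\textup{core}}$. It starts at the core of a gate of stage $u$ and smaller height, which is applied in an earlier round of step 2. The rounds therefore compute $F_{b,\omega}$.

Every piece is a square matrix, and no value in the network is read by more than one piece. Each piece can thus overwrite its inputs with its outputs, so that the whole computation takes place on $d$ coordinates. The pieces in one round act on disjoint sets of coordinates. Up to monomial matrices, which account for the constants on the wires and for reordering, a round is the direct sum of its pieces and an identity matrix. It is therefore a product of exactly $\ell$ layers, after padding with identities. In each of these layers, the number of active coordinates is at most the sum of the orders of the pieces in the round.

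Call the positions from steps 1 and 3 outer, and those from step 2 inner. This division depends only on $n$, and
\[
J_1=2(r_0+1)\ell=O(\log^{10}n),\qquad J_2=2hr_0(r_0+1)\ell=O(h\log^{11}n).
\]
The piece $G^{\textup{core}}$ has order at most $3e_G$. By (\ref{SpecialSum}), the inner layers have at most $12hg\ell=O(gh\log^9n)$ active coordinates in total.
\end{proof}

\begin{center}
{\bf Concluding remarks}
\end{center}

Our bounds count exact arithmetic operations with precomputed constants, as do the earlier bounds with which we compare them. We have not analyzed the cost of indexing or the numerical stability of either algorithm. The first needs only rescaling and short convolutions. The second is an asymptotic result, and we do not expect it to be useful for the values of $n$ that arise with ranked data.

It remains open whether $O(|S|\log|S|)$ operations suffice for $S=S_n$ or $S=R_n$. By Theorem \ref{ReductionThm}, a positive answer for the symmetric groups would give one for the rook monoids, since the change between the two natural bases costs at most $n$ operations per element.

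\end{document}
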